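\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\g}{\mathbf{g}}

\title{A Sharp Ahlfors-Weill Theorem for Holomorphic Mappings of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally biholomorphic mapping of the unit ball of $\C^n$ whose Schwarzian has norm less than $1$ extends to a homeomorphism of complex projective space, and complex lines cut its image in quasidisks with a uniform constant. The bound $1$ is best possible in every dimension. The proof uses only the curvature of the preimages of complex lines. We also consider Nehari's bound for the Schwarzian of a convex mapping, and show that the Roper-Suffridge extension of the strip mapping is extremal when $n=2$ and is not extremal for any $n\ge 3$.
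\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The Schwarzian derivative of a locally injective analytic function $f$ in the unit disk $\D$, and its norm, are
\[
Sf=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2, \qquad \|Sf\|=\sup_{z\in\D}\,(1-|z|^2)^2|Sf(z)|.
\]
Nehari \cite{nehari:schlicht} proved that $f$ is injective if $\|Sf\|\le 2$. The same constant appears in two later results, one of Ahlfors and Weill \cite{aw} and one of Nehari \cite{nehari:convex}.

\begin{theorem} \label{theorem:disk}
Let $f$ be a locally injective analytic function in $\D$.
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[(a)] If $\|Sf\|\le 2t$ with $t<1$, then $f$ extends to a homeomorphism of $\overline{\C}$ that is quasiconformal with a constant depending only on $t$.
\item[(b)] If $f$ is a conformal mapping onto a convex domain then $\|Sf\|\le 2$. Equality holds for the mapping $f_0(z)=\frac12\log\frac{1+z}{1-z}$ onto a parallel strip.
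\end{list}
\end{theorem}

Oda \cite{oda} defined Schwarzian derivatives for holomorphic mappings in several variables. Criteria for injectivity were found by Molzon and Pinney Mortensen \cite{mp} and by Hern\'andez \cite{h:univalence}, who introduced an invariant norm for mappings of the ball \cite{h:family}. The closest result to part (a) is that of Chuaqui and Hern\'andez \cite{ch}. For mappings of the ball with sufficiently small norm they generalized the Ahlfors-Weill formula, but the values of their extension are hyperplanes rather than points. This leaves the problem of extending the mapping to a homeomorphism, and of finding the bound under which that can be done. We solve this problem here. We refer to Hern\'andez's recent survey \cite{h:survey} for the present state of the theory.

Let $\B$ be the unit ball of $\C^n$, $n\ge2$, and regard $\C^n$ as an affine chart of $\CP^n$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the standard Hermitian product and norm. The hyperbolic metric $\g$ of $\B$ is given by
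\[
\|v\|_z^2=\frac{(1-|z|^2)|v|^2+|\langle v,z\rangle|^2}{(1-|z|^2)^2}.
\]
Its holomorphic sectional curvature is $-4$, its sectional curvatures lie in $[-4,-1]$, and its distance function satisfies $d(0,z)=\artanh|z|$.

Let $F\colon\B\longrightarrow\CP^n$ be locally biholomorphic. In an affine chart of the target put $P_F=DF^{-1}D^2F$ and $\ell(v)=\tr P_F(v,\cdot)$. The Schwarzian of $F$ is the trace-free part of $P_F$,
\begin{equation} \label{eq:S}
S_F(v,w)=P_F(v,w)-\frac{1}{n+1}\bigl(\ell(v)w+\ell(w)v\bigr).
\end{equation}
If $M$ is a projective transformation and $\sigma$ is an automorphism of $\B$ then
\begin{equation} \label{eq:invariance}
S_{M\circ F}=S_F \quad\text{and}\quad S_{F\circ\sigma}=\sigma^*S_F;
\end{equation}
see \cite[Section 3]{h:survey}. In particular the choice of chart is immaterial. Let $S_F^\perp(v,v)$ be the component of $S_F(v,v)$ that is $\g$-orthogonal to $\C v$, and define
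\[
\|S_F\|=\sup\|S_F(v,v)\|_z, \qquad \kappa_F=\sup\|S_F^\perp(v,v)\|_z,
\]
the suprema being over all $z\in\B$ and $\|v\|_z=1$. Thus $\kappa_F\le\|S_F\|$. The norm in \cite{h:family}, \cite{h:survey} is taken in the Bergman metric $(n+1)\g$, and equals $\|S_F\|/\sqrt{n+1}$.

\begin{theorem} \label{theorem:extension}
Let $F\colon\B\longrightarrow\CP^n$ be locally biholomorphic. Suppose for some $t<1$ that $\|S_F\|\le t$, or only that
\begin{equation} \label{eq:t}
\kappa_F\le t.
\end{equation}
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[(a)] $F$ extends to a homeomorphism of $\CP^n$ onto itself.
\item[(b)] A complex line that meets $F(\B)$ meets it in a $K$-quasidisk, where $K$ depends only on $t$ and $n$.
\end{list}
Both conclusions can fail when $\|S_F\|=1$.
\end{theorem}

The last assertion comes from the operator of Roper and Suffridge \cite{rs},
\[
\Phi_f(z)=\bigl(f(z_1),\sqrt{f'(z_1)}\,z'\bigr), \qquad z'=(z_2,\dots,z_n).
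\]
Its Schwarzian is $S_{\Phi_f}(v,v)=\frac12 Sf(z_1)\,v_1^2\,(0,z')$. The maximum of $|v_1|^2$ on $\|v\|_z=1$ is $(1-|z|^2)(1-|z_1|^2)$, while $\|(0,z')\|_z=|z'|(1-|z_1|^2)^{1/2}/(1-|z|^2)$. Letting $|z'|^2$ increase to $1-|z_1|^2$ gives
\begin{equation} \label{eq:RS}
\|S_{\Phi_f}\|=\tfrac12\|Sf\|.
\end{equation}
Hence $\Phi_{f_0}$ has norm $1$. It maps the first coordinate disk onto a strip, and it has the same radial limit in $\CP^n$ at the two points $(\pm1,0,\dots,0)$.

One cannot ask for a quasiconformal extension in part (a). For $f(z)=((1+z)/(1-z))^p$, $0<p<1$, the norm of $S_{\Phi_f}$ is $1-p^2$, which can be arbitrarily small. But on the first coordinate disk $D\Phi_f$ has singular values $|f'|$ and $|f'|^{1/2}$, so $\Phi_f$ is not quasiconformal even in $\B$. Part (b) is the form that quasiconformality takes in this setting.

A mapping is \emph{convex} if it is biholomorphic onto a convex domain in $\C^n$. Roper and Suffridge showed that $\Phi_f$ is convex when $f$ is. The Schwarzian norm of convex mappings is studied in \cite{h:survey}, and one of the questions left open there is whether $\Phi_{f_0}$ is extremal. The answer depends on the dimension.

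\begin{theorem} \label{theorem:convex}
Every convex mapping of $\B$ satisfies $\kappa_F\le1$. Let $M_n$ be the supremum of $\|S_F\|$ over all convex mappings, and let $\beta=(n-1)/(n+1)$.
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[(a)] $M_2=1$, and $\Phi_{f_0}$ is extremal when $n=2$.
\item[(b)] If $n\ge3$ then $M_n>1$, so $\Phi_{f_0}$ is not extremal. Moreover $2\beta\le M_n\le(1+\frac{27}{4}\beta^2)^{1/2}$.
\end{list}
\end{theorem}

We have not determined $M_n$ for $n\ge3$, nor the best $K$ in Theorem \ref{theorem:extension}.

\smallskip

Section \ref{section:chords} treats the preimages of complex lines and uses them to define polar coordinates in $\B$ adapted to $F$. The main work is in Section \ref{section:boundary}, where we show that both $F$ and these coordinates extend continuously and injectively to $\partial\B$. The extension to $\CP^n$ is then built one line at a time in Section \ref{section:extension}. Section \ref{section:quasidisks} completes the proof of Theorem \ref{theorem:extension}, and Section \ref{section:convex} is devoted to convex mappings.

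\section{Chords, Convexity and Injectivity} \label{section:chords}

A \emph{chord} is a component $\Delta$ of $F^{-1}(L)$, where $L\subset\CP^n$ is a complex line; we say that $\Delta$ lies over $L$. It is a smooth complex curve, closed in $\B$, and so it is complete in the metric induced by $\g$. There is exactly one chord through each point in each complex direction. To keep the two geometries apart, we call the geodesic of $\B$ from $x$ to $y$ the \emph{segment} $[x,y]$.

We say that $F$ is \emph{normalized} if $F(0)=0$ and $DF(0)$ is the identity. By \eqref{eq:invariance} we may move any point of $\B$ to the origin and normalize there without changing $\kappa_F$. For normalized $F$, the chord through $0$ tangent to $v$ lies over the line through $0$ and $v$.

The first lemma is the counterpart for curves of a formula of Hern\'andez for the preimages of hyperplanes \cite[Section 3]{h:survey}.

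\begin{lemma} \label{lemma:curvature}
A unit speed geodesic $c$ of a chord satisfies $\nabla_{c'}c'=-S_F^\perp(c',c')$, where $\nabla$ is the connection of $\g$. In particular its curvature in $\B$ is at most $\kappa_F$.
\end{lemma}

\begin{proof}
It suffices to check this at $0$ for normalized $F$. Let $v=c'(0)$. Near $0$ the chord is parametrized by
\[
F^{-1}(\zeta v)=\zeta v-\tfrac12\zeta^2P_F(v,v)+O(\zeta^3).
\]
The Christoffel symbols of $\g$ vanish at $0$, so the value on $(v,v)$ of the second fundamental form of the chord is the normal component of $-P_F(v,v)$. By \eqref{eq:S} this is $-S_F^\perp(v,v)$.
\end{proof}

The next two lemmas adapt arguments that are familiar from the work of Uhlenbeck \cite{uhlenbeck} and Epstein \cite{epstein} on surfaces of small curvature in hyperbolic 3-space.

\begin{lemma} \label{lemma:convex}
Suppose $\kappa_F\le1$, let $\Delta$ be a chord, and let $w\in\B$. The function $u_w=\cosh d(w,\cdot)$ has positive definite Hessian on $\Delta$. It has exactly one critical point on $\Delta$, which is its minimum. The chord is simply connected and its Gaussian curvature is at most $-4$.
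\end{lemma}

\begin{proof}
The sectional curvatures of $\B$ are at most $-1$, so $\Hess u_w\ge u_w\,\g$ by the Hessian comparison theorem. Along a unit speed geodesic $c$ of $\Delta$, Lemma \ref{lemma:curvature} gives
\[
(u_w\circ c)''\ge\cosh d(w,c)-\sinh d(w,c)>0.
\]
As $u_w$ is proper on $\Delta$ it has a minimum, and by strict convexity no other critical point. Thus $\Delta$ is diffeomorphic to a plane. The curvature bound follows from the Gauss equation for a complex curve in a K\"ahler manifold.
\end{proof}

So any two points of a chord are joined in it by a unique geodesic. Whenever \eqref{eq:t} is assumed we take $t>0$ and put
\[
\delta=\artanh t.
\]

\begin{lemma} \label{lemma:tube}
Assume \eqref{eq:t}. Let $c$ be the geodesic of a chord from $x$ to $y\ne x$, and let $\Gamma$ be the complete geodesic of $\B$ containing $[x,y]$. Then every point of $c$ is within distance $\delta$ of $\Gamma$, and every point of $[x,y]$ is within distance $\delta$ of $c$.
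\end{lemma}

\begin{proof}
Let $\rho=d(\cdot,\Gamma)$. Off $\Gamma$ the comparison theorem gives $\Hess\rho\ge\tanh\rho\,(\g-d\rho^2)$, and hence $\Hess\sinh\rho\ge(\sinh\rho)\,\g$. At a positive maximum of $\rho$ on $c$,
\[
0\ge(\sinh\rho\circ c)''\ge\sinh\rho-t\cosh\rho,
\]
so $\rho\le\delta$. The second statement follows because the nearest point projection of $c$ to $\Gamma$ is connected and contains $x$ and $y$.
\end{proof}

Now let $F$ be normalized, with $\kappa_F\le1$. For $v\in\partial\B$ let $c_v(s)$, $s\ge0$, be the geodesic ray of a chord with $c_v(0)=0$ and $c_v'(0)=v$. It depends smoothly on $v$, by the differential equation in Lemma \ref{lemma:curvature}. By Lemma \ref{lemma:convex} the function $u_0\circ c_v$ has positive derivative for $s>0$ and tends to $\infty$. Therefore $c_v$ crosses each sphere $|z|=r$, $0<r<1$, exactly once and transversally. Denote the point of crossing by
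\begin{equation} \label{eq:E}
E(rv)=r\,\phi_r(v), \qquad \phi_r\colon\partial\B\longrightarrow\partial\B,
\end{equation}
and set $E(0)=0$, $\phi_0(v)=v$. Then $\phi_r(v)$ is continuous on $[0,1)\times\partial\B$. Each $\phi_r$ is homotopic to the identity and hence is onto. Since the base point was arbitrary, \emph{any two points of $\B$ lie on a common chord}.

\begin{lemma} \label{lemma:injective}
If $\kappa_F\le1$ then $F$ is injective, and $F^{-1}(L)$ is a single chord for each line $L$ that meets $F(\B)$. If $F$ is normalized then each $\phi_r$, $0\le r<1$, is a homeomorphism.
\end{lemma}

\begin{proof}
If $F$ is not injective we may assume that it is normalized and that $F(w)=0$ for some $w\ne0$. Let $V$ be the set of $v\in\partial\B$ for which $c_v$ passes through $w$. It is compact and nonempty. The Hopf projection $\partial\B\longrightarrow\CP^{n-1}$ is injective on $V$, since geodesics in a chord are unique.

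We claim that the image of $V$ is open. Let $c_v(s_0)=w$ and let $U$ be a unitary map close to the identity. The path $U\circ F\circ c_v$, on $[0,s_0]$, is uniformly close to $F\circ c_v$, so it lifts through $F$ to a path that starts at $0$ and stays close to $c_v$. The lift ends at a zero of $F$ near $w$, hence at $w$. It lies in the chord through $0$ tangent to $Uv$. Thus some unimodular multiple of $Uv$ belongs to $V$, which proves the claim.

It follows that $V$ projects homeomorphically onto $\CP^{n-1}$. This makes $\CP^{n-1}$ a retract of $\partial\B$, which is impossible because $H^2(\partial\B)=0$. So $F$ is injective.

Two distinct points of $F^{-1}(L)$ lie on a common chord, and that chord lies over $L$ since their images are distinct. For the same reason, two different chords through $0$ have no other point in common. Together with the uniqueness of geodesics in a chord, this shows that $\phi_r$ is injective.
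\end{proof}

\subsection*{Remark} Nehari's constant is sharp \cite{hille}, so by \eqref{eq:RS} the bound in Lemma \ref{lemma:injective} is sharp as well. The best constant for injectivity, which is asked for in \cite[Problem 3]{h:survey}, is therefore $1/\sqrt{n+1}$ in the normalization used there.

\section{Boundary Values} \label{section:boundary}

Throughout this section $F$ satisfies \eqref{eq:t}. We will not estimate $F$ directly. Instead we locate its boundary values by projecting from different points of the image.

\begin{lemma} \label{lemma:continuous}
$F$ extends continuously to $\overline{\B}$.
\end{lemma}

\begin{proof}
Fix $\xi\in\partial\B$. We first show that for each $z\in\B$ the line through $F(z)$ and $F(y)$ converges, as $y\rightarrow\xi$, to a line $L_z$. We may take $z=0$ and $F$ normalized.

Let $R=\delta+2$. For $k\ge1$ let $w_k$ be the point of the radius $[0,\xi)$ with $d(0,w_k)=R^{k+1}$. Let $B_k\subset B_k'$ be the closed hyperbolic balls about $w_k$ with radii $\delta+1$ and $R$. They do not contain $0$. Put
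\[
U_k=\{y\in\B : [0,y]\text{ passes within distance $1$ of }w_k\}.
\]
This set contains all points of $\B$ that are sufficiently near $\xi$. If $y\in B'_{k+1}$ then, by convexity of the distance in nonpositive curvature, the point a fraction $1/R$ of the way along $[0,y]$ is within $1$ of $w_k$. Hence
\begin{equation} \label{eq:shadow}
B'_{k+1}\subset U_k.
\end{equation}

For $y\ne0$ let $v$ be a tangent vector at $0$ to the chord through $0$ and $y$, and when $\langle v,\xi\rangle\ne0$ let
\[
\Theta(y)=\frac{v}{\langle v,\xi\rangle}\in\C^n.
\]
This is an affine coordinate for the line through $F(0)$ and $F(y)$, so it is holomorphic in $y$. If $\langle v,\xi\rangle=0$ then $0$ is the critical point of $u_{w_k}$ on the chord, and Lemma \ref{lemma:convex} gives $d(w_k,y)\ge d(w_k,0)>R$. Thus $\Theta$ is holomorphic in a neighborhood of each $B'_k$.

If $y\in U_k$ then by Lemma \ref{lemma:tube} the chord through $0$ and $y$ meets $B_k$. Since $\Theta$ depends only on this chord, it is defined on $U_k$ and
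\begin{equation} \label{eq:values}
\Theta(U_k)\subset\Theta(B_k).
\end{equation}
On the other hand, with $q=\tanh(\delta+1)/\tanh(\delta+2)<1$,
\begin{equation} \label{eq:schwarz}
\diam\Theta(B_k)\le q\,\diam\Theta(B_k').
\end{equation}
This is a form of the Landau-Toeplitz lemma \cite{lt}. To prove it, move $w_k$ to the origin by an automorphism, so that $B_k$ and $B_k'$ become concentric Euclidean balls whose radii have ratio $q$. Given $x,y\in B_k$ with $|y|\le|x|$, choose a linear map $T$ of norm at most $1$ with $Tx=y$, and apply Schwarz's lemma to $\Theta-\Theta\circ T$ on $B_k'$.

Combining \eqref{eq:shadow}, \eqref{eq:values} and \eqref{eq:schwarz} we obtain
\begin{equation} \label{eq:decay}
\diam\Theta(U_k)\le q^k\diam\Theta(B_1').
\end{equation}
So $\Theta$ has a limit at $\xi$, and $L_z$ exists.

Every cluster value of $F$ at $\xi$ lies on all the lines $L_z$. These lines are not all the same, because $F(z)\in L_z$ and $F(\B)$ is open. Hence there is just one cluster value, and
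\begin{equation} \label{eq:intersection}
\{F(\xi)\}=\bigcap_{z\in\B}L_z.
\end{equation}
Since $F$ has an unrestricted limit at every boundary point, the extension is continuous.
\end{proof}

Observe that $F(\partial\B)$ is disjoint from $F(\B)$, since $F$ is open and injective in $\B$.

\begin{lemma} \label{lemma:E}
Let $F$ be normalized. As $r\rightarrow1$ the maps $\phi_r$ converge uniformly, at a rate depending only on $t$, to a homeomorphism $\phi_1$ of $\partial\B$. Thus \eqref{eq:E} defines a homeomorphism $E$ of $\overline{\B}$.
\end{lemma}

\begin{proof}
Let $\varepsilon(r)$ be the Euclidean diameter of a hyperbolic ball of radius $\delta$ whose center has norm $r$. It tends to $0$ as $r\rightarrow1$. For $r\le r'<1$, Lemma \ref{lemma:tube} places $r\phi_r(v)$ within hyperbolic distance $\delta$ of the real diameter through $\phi_{r'}(v)$. So the sine of the angle between $\phi_r(v)$ and $\phi_{r'}(v)$ is at most $\varepsilon(r)/r$. The angle is continuous in $r'$ and vanishes at $r'=r$, so it is acute once $\varepsilon(r)<r$. This proves the convergence. The limit $\phi_1$ is continuous, and it is onto because each $\phi_r$ is. Passing to the limit in Lemma \ref{lemma:tube}, we also see that every point of the radius $[0,\phi_1(v))$ is within $\delta$ of $c_v$.

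Suppose $\phi_1(v)=\phi_1(v')=\xi$ with $v\ne v'$. Both $F\circ c_v$ and $F\circ c_{v'}$ lie on the line through the distinct points $F(0)$ and $F(\xi)$, so $c_v$ and $c_{v'}$ are rays of one chord $\Delta$. For $w\in[0,\xi)$ choose $x\in c_v$ and $x'\in c_{v'}$ within $\delta$ of $w$. By the convexity of $u_w$, the geodesic of $\Delta$ from $x$ to $x'$ stays within $\delta$ of $w$. But $\Delta$ is complete and simply connected with curvature at most $-4$, so this geodesic also passes within a distance of $0$ that depends only on the angle between $v$ and $v'$. Letting $w\rightarrow\xi$ gives a contradiction.
\end{proof}

\begin{lemma} \label{lemma:closed}
$F$ is injective on $\overline{\B}$.
\end{lemma}

\begin{proof}
It remains to rule out $F(\xi)=F(\eta)=p$ for distinct $\xi,\eta\in\partial\B$. Identify the set of lines through $p$ with $\CP^{n-1}$, and let $\pi(z)$ be the line through $p$ and $F(z)$. Since $p\notin F(\B)$, the map $\pi\colon\B\longrightarrow\CP^{n-1}$ is a holomorphic submersion. By Lemma \ref{lemma:injective} each nonempty fiber is a chord.

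Fix a point $m$ on the geodesic of $\B$ from $\xi$ to $\eta$, and let $z\in\B$. By Lemma \ref{lemma:E}, applied with base point $z$, there are geodesic rays of chords from $z$ to $\xi$ and from $z$ to $\eta$. Both lie over the line $\pi(z)$, so they belong to the fiber through $z$. Take $x$ and $y$ so far out on these rays that $[x,y]$ passes within $1$ of $m$. By Lemma \ref{lemma:tube} the fiber meets the closed ball of radius $\delta+1$ about $m$.

Therefore $\pi(\B)$ is compact as well as open, and $\pi$ is onto. On each fiber $u_0$ has a unique critical point, which is nondegenerate. By the implicit function theorem these points form a continuous section of $\pi$. Thus $\CP^{n-1}$ is a retract of $\B$, which is impossible.
\end{proof}

\section{Construction of the Extension and Proof of Theorem \ref{theorem:extension}, Part (a)} \label{section:extension}

Let $F$ be normalized and satisfy \eqref{eq:t}. By the lemmas of the preceding section
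\[
G=F\circ E
\]
is a topological embedding of $\overline{\B}$ in $\CP^n$. We will extend $E$ and $G$ separately.

For $E$ we reflect in $\partial\B$, setting
\[
E(v/r)=\phi_r(v)/r, \qquad v\in\partial\B,\quad 0<r\le1,
\]
and we let $E$ be the identity on the hyperplane at infinity. Each $\phi_r$ is a homeomorphism, and $\phi_r$ tends uniformly to the identity as $r\rightarrow0$. So $E$ is now a continuous bijection of $\CP^n$, and hence a homeomorphism.

The map $G$ preserves each line through the origin:
\begin{equation} \label{eq:G}
G(\zeta v)=\gamma_v(\zeta)\,v, \qquad v\in\partial\B,\quad \zeta\in\overline{\D}.
\end{equation}
Here $\infty\cdot v$ means the point at infinity of the line, and $\gamma_v\colon\overline{\D}\longrightarrow\overline{\C}$ is an embedding with $\gamma_v(\zeta)=\zeta+o(\zeta)$ at $0$. It is jointly continuous in $v$ and $\zeta$, and
\begin{equation} \label{eq:equivariance}
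\gamma_{\omega v}(\zeta)=\omega^{-1}\gamma_v(\omega\zeta), \qquad |\omega|=1.
\end{equation}
We must extend the maps $\gamma_v$ to homeomorphisms of $\overline{\C}$ while keeping joint continuity and \eqref{eq:equivariance}.

Let $\D^*=\overline{\C}\setminus\overline{\D}$. We use the theorem of Douady and Earle \cite{de}: each homeomorphism $h$ of the unit circle has an extension $\widehat{h}$ to a homeomorphism of $\overline{\D^*}$ such that $\widehat{h}(\zeta)$ is jointly continuous in $h$ and $\zeta$, and such that the extension of $A\circ h\circ A'$ is $A\circ\widehat{h}\circ A'$ for conformal automorphisms $A$, $A'$ of $\D^*$.

Let $\psi_v$ be any conformal map of $\D^*$ onto the Jordan domain $\overline{\C}\setminus\gamma_v(\overline{\D})$, extended to a homeomorphism of the closures. Put $h_v=\psi_v^{-1}\circ\gamma_v$ on the unit circle, and define
\begin{equation} \label{eq:outside}
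\gamma_v=\psi_v\circ\widehat{h_v}\quad\text{on }\overline{\D^*}.
\end{equation}
Then $\gamma_v$ is a homeomorphism of $\overline{\C}$. By naturality under $A$, formula \eqref{eq:outside} does not depend on the choice of $\psi_v$. Taking $\psi_{\omega v}=\omega^{-1}\psi_v$ and using naturality under $A'$, we see that \eqref{eq:equivariance} holds on all of $\overline{\C}$.

If $v_j\rightarrow v$ then the parametrized Jordan curves $\gamma_{v_j}|_{\partial\D}$ converge uniformly to $\gamma_v|_{\partial\D}$. By Rad\'o's theorem \cite[Theorem 2.11]{pommerenke}, the maps $\psi_{v_j}$ can be chosen to converge to $\psi_v$ uniformly on $\overline{\D^*}$. Then $h_{v_j}\rightarrow h_v$ uniformly, and it follows that \eqref{eq:outside} is jointly continuous.

Thus \eqref{eq:G}, now for all $\zeta\in\overline{\C}$, defines a bijection $G$ of $\CP^n$. It is continuous because $(v,\zeta)\mapsto\zeta v$ is a quotient map from $\partial\B\times\overline{\C}$ onto $\CP^n$. The homeomorphism
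\[
G\circ E^{-1}\colon\CP^n\longrightarrow\CP^n
\]
agrees with $F$ on $\overline{\B}$, and part (a) is proved.

\subsection*{Remark} In one variable, Gehring and Pommerenke \cite{gp} showed that $f$ has a spherically continuous extension to $\overline{\D}$ even when $\|Sf\|=2$. This is no longer so in the ball. For $n=2$ the mapping
\[
F(z)=\left(\frac{1+z_1}{1-z_1}+\frac{z_2^2}{(1-z_1)^2},\ \frac{z_2}{1-z_1}\right)
\]
is biholomorphic onto the convex domain $\Re w_1>2(\Re w_2)^2$, so $\|S_F\|\le1$ by Theorem \ref{theorem:convex}. For real $(a,b)\ne(0,0)$ the preimage of $(1+ias,\,ibs)$ tends to $(1,0)$ as $s\rightarrow\infty$. Hence the cluster set of $F$ at $(1,0)$ contains a circle on the line at infinity.

\section{Quasidisks and Proof of Theorem \ref{theorem:extension}, Part (b)} \label{section:quasidisks}

The argument is by compactness, for which we need to know that $\kappa_F$ controls the whole Schwarzian.

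\begin{lemma} \label{lemma:norms}
With $\beta=(n-1)/(n+1)$ we have $\|S_F\|\le(1+\frac{27}{4}\beta^2)^{1/2}\kappa_F$. If $n=2$ then $\|S_F\|=\kappa_F$.
\end{lemma}

\begin{proof}
By \eqref{eq:invariance} it is enough to estimate $S(e_1,e_1)$, where $S$ is the Schwarzian at $0$ and $e_1,\dots,e_n$ is the standard basis. For $k\ge2$ and a unit vector $v=v_1e_1+v_ke_k$, the cubic form
\[
v_kS^1(v,v)-v_1S^k(v,v)
\]
is the product of $S(v,v)$ with a unit vector orthogonal to $v$. Its modulus is therefore at most $\kappa_F$. The coefficient of $v_1^2v_k$ is $S^1_{11}-2S^k_{1k}$, and Cauchy's estimate on the torus $|v_1|^2=2/3$, $|v_k|^2=1/3$ gives
\[
|S^1_{11}-2S^k_{1k}|\le\tfrac{3\sqrt3}{2}\,\kappa_F.
\]
Since $S$ is trace-free, the sum of these $n-1$ coefficients is $(n+1)S^1_{11}$. So $|S^1_{11}|\le\frac{3\sqrt3}{2}\beta\kappa_F$. The other components of $S(e_1,e_1)$ make up $S^\perp(e_1,e_1)$, and the first assertion follows.

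When $n=2$, the vanishing of the trace says that the trilinear form $\det(S(u,v),w)$ is symmetric. By a theorem of Banach \cite{banach}, the maximum modulus of a symmetric multilinear form over unit vectors of a Hilbert space is unchanged if the vectors are required to be equal. But $|\det(S(v,v),v)|=|S^\perp(v,v)|$ for $|v|=1$, while the maximum of $|\det(S(v,v),w)|$ over $|w|=1$ is $|S(v,v)|$.
\end{proof}

By a further projective transformation of the target, a normalized mapping can be made to satisfy $\nabla J_F(0)=0$, where $J_F=\det DF$. Let $\mathcal{N}_t$ be the family of mappings that are normalized in this way and satisfy \eqref{eq:t}.

\begin{lemma} \label{lemma:compact}
Every sequence $F_j$ in $\mathcal{N}_t$ has a subsequence that converges uniformly on $\overline{\B}$ to some $F\in\mathcal{N}_t$. Along this subsequence the corresponding maps $G_j$ converge to $G$ uniformly on $\partial\B$.
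\end{lemma}

\begin{proof}
We recall Oda's system; see \cite[Section 3]{h:survey}. The functions $y_0=J_F^{-1/(n+1)}$ and $y_i=F_iy_0$, where $F_1,\dots,F_n$ here denote the components of $F$, solve
\[
D^2y(v,v)=Dy\bigl(S_F(v,v)\bigr)+S^0_F(v,v)\,y.
\]
The coefficients of $S_F^0$ are universal polynomials in those of $S_F$ and their first derivatives. The determinant with rows $(y_i,\nabla y_i)$ is constant, and $F=[y_0:\dots:y_n]$. For all members of $\mathcal{N}_t$ the initial data of the $y_i$ at $0$ are the same, and the determinant is $1$.

By Lemma \ref{lemma:norms} and Montel's theorem we may assume that the Schwarzians in the given sequence converge locally uniformly. The solutions are obtained by integrating linear differential equations along radii, so they converge as well. Thus the sequence converges locally uniformly to a locally biholomorphic $F$, and $F\in\mathcal{N}_t$.

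For uniform convergence it suffices to show that $F_j(x_j)\rightarrow F(\xi)$ whenever $x_j\in\B$ and $x_j\rightarrow\xi\in\partial\B$. Return to the proof of Lemma \ref{lemma:continuous}, for any fixed base point $z$. The sets $U_k$, $B_k'$ and the number $q$ do not depend on the mapping, and $\Theta_j\rightarrow\Theta$ uniformly on each $B_k'$. So by \eqref{eq:decay} there is a constant $C$ such that, for each $k$,
\[
|\Theta_j(x_j)-\Theta_j(w_k)|\le Cq^k
\]
for all large $j$. Letting first $j$ and then $k$ tend to $\infty$, we find that the line through $F_j(z)$ and $F_j(x_j)$ tends to $L_z$. Every limit point of $F_j(x_j)$ thus lies on every $L_z$, and by \eqref{eq:intersection} it is $F(\xi)$.

Finally, for each $r<1$ the maps $\phi_r$ belonging to $F_j$ converge uniformly to the one belonging to $F$, by continuous dependence for the equation in Lemma \ref{lemma:curvature}. The uniform rate in Lemma \ref{lemma:E} carries this over to $r=1$. Since $G=F\circ\phi_1$ on $\partial\B$, the lemma follows.
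\end{proof}

We can now prove part (b). Let $L$ meet $F(\B)$, and let $\Delta=F^{-1}(L)$ and $\Omega=F(\Delta)$. If we normalize at any point of $\Delta$, with $v$ tangent to $\Delta$, then $\Omega$ is the Jordan domain $\gamma_v(\D)v$. Rays of $\Delta$ at bounded distance from one another have the same endpoint on $\partial\B$. Hence the map that sends a ray to the image of its endpoint is a homeomorphism of the ideal boundary of $\Delta$ onto $\partial\Omega$, and it is independent of the base point.

By Ahlfors' criterion \cite{ahlfors}, $\Omega$ is a $K$-quasidisk, with $K$ depending only on $C$, provided
\begin{equation} \label{eq:cross}
\frac{\chi(p_1,p_2)\,\chi(p_3,p_4)}{\chi(p_1,p_3)\,\chi(p_2,p_4)}\le C
\end{equation}
for all distinct $p_1,p_2,p_3,p_4$ in cyclic order on $\partial\Omega$. Here $\chi$ is the chordal distance, so the left side is the modulus of a cross ratio.

Given four such points, take the geodesic of $\Delta$ joining the ideal points corresponding to $p_1$ and $p_3$. As base point choose the foot of the perpendicular to it from the ideal point corresponding to $p_2$. After normalizing there, $F\in\mathcal{N}_t$ and the four points have coordinates
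\[
\gamma_v(1),\quad\gamma_v(\epsilon i),\quad\gamma_v(-1),\quad\gamma_v(\omega),
\]
where $\epsilon=\pm1$, $|\omega|=1$ and $\epsilon\operatorname{Im}\omega\le0$. If there were no bound \eqref{eq:cross} depending only on $t$ and $n$, then along some sequence of data $(F,v,\epsilon,\omega)$ the denominator would tend to $0$. By Lemma \ref{lemma:compact} we could pass to a limit, for which $\gamma_v(1)=\gamma_v(-1)$ or $\gamma_v(\epsilon i)=\gamma_v(\omega)$. Either equation contradicts the injectivity of $\gamma_v$. The proof of Theorem \ref{theorem:extension} is complete.

\section{Convex Mappings and Proof of Theorem \ref{theorem:convex}} \label{section:convex}

We use the criterion of Kikuchi and of Gong, Wang and Yu; see \cite[Section 6.3]{gk}. A locally biholomorphic $F\colon\B\longrightarrow\C^n$ is convex if and only if
\begin{equation} \label{eq:kikuchi}
\Re\langle P_F(z)(v,v),z\rangle\le|v|^2 \quad\text{whenever } z\in\B \text{ and } \Re\langle v,z\rangle=0.
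\end{equation}

Let $F$ be convex and let $u$, $v$ be unit vectors with $\langle u,v\rangle=0$. Apply \eqref{eq:kikuchi} at $z=\zeta u$ to all the vectors $e^{i\theta}v$. This gives $|\zeta|\,|\langle P_F(\zeta u)(v,v),u\rangle|\le1$ for $\zeta\in\D$, and by the maximum principle
\[
|\langle P_F(0)(v,v),u\rangle|\le1.
\]
Thus $|S_F^\perp(v,v)|\le1$ at the origin. The same applies to $F\circ\sigma$ for each automorphism $\sigma$, so $\kappa_F\le1$. Lemma \ref{lemma:norms} and \eqref{eq:RS} now give part (a) and the upper bound in part (b). The lower bounds come from two examples.

For $n\ge3$ write $z=(z_1,z_2,z'')$. We modify the well-known convex shear $(z_1+\frac12z_2^2,z_2)$ by setting
\[
F(z)=\bigl(z_1+\tfrac12z_2^2,\ z_2,\ (1+\tfrac25z_2)z''\bigr).
\]
Then $P_F(v,v)=(v_2^2,\,0,\,2av_2v'')$, where $a=2/(5+2z_2)$ satisfies $|a|^2\le4/9<1/2$. Hence
\[
\begin{aligned}
|\langle P_F(v,v),z\rangle|&\le|z_1||v_2|^2+2|a||v_2||v''||z''|\\
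&\le\bigl(|z_1|+\tfrac12(1-|z_1|^2)\bigr)|v_2|^2+|v''|^2\le|v|^2,
\end{aligned}
\]
and $F$ is convex. At the origin $\ell(e_2)=2(n-2)/5$, so
\[
S_F(e_2,e_2)=e_1-\frac{4(n-2)}{5(n+1)}\,e_2.
\]
This vector has length greater than $1$, and therefore $M_n>1$.

For the second example let
\[
F(z)=\left(\arctan z_1,\ \frac{e^{\arctan z_1}}{\sqrt{1+z_1^2}}\,z'\right).
\]
If $z_1=\tan w_1$ and $x=\Re w_1$ then $1-|z_1|^2=\cos2x/|\cos w_1|^2$ and $(1+z_1^2)^{-1/2}=\cos w_1$. So $F$ maps $\B$ biholomorphically onto
\[
\{(w_1,w') : |x|<\pi/4,\ |w'|<\rho(x)\}, \qquad \rho(x)=e^x\sqrt{\cos2x}.
\]
This domain is convex, because $\rho''=-(1+\tan2x)^2\rho\le0$. At the origin $P_F(v,v)=(0,\,2v_1v')$, whence $\ell(e_1)=n-1$ and $S_F(e_1,e_1)=-2\beta e_1$. Thus $M_n\ge2\beta$, and Theorem \ref{theorem:convex} is proved.

\begin{thebibliography}{99}

\bibitem{ahlfors} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. \textbf{109} (1963), 291--301.

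\bibitem{aw} L. V. Ahlfors and G. Weill, \emph{A uniqueness theorem for Beltrami equations}, Proc. Amer. Math. Soc. \textbf{13} (1962), 975--978.

\bibitem{banach} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7} (1938), 36--44.

\bibitem{ch} M. Chuaqui and R. Hern\'andez, \emph{Ahlfors-Weill extensions in several complex variables}, J. Reine Angew. Math. \textbf{698} (2015), 161--179.

\bibitem{de} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{epstein} C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

\bibitem{gp} F. W. Gehring and Ch. Pommerenke, \emph{On the Nehari univalence criterion and quasicircles}, Comment. Math. Helv. \textbf{59} (1984), 226--242.

\bibitem{gk} I. Graham and G. Kohr, \emph{Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, New York, 2003.

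\bibitem{h:family} R. Hern\'andez, \emph{Schwarzian derivatives and a linearly invariant family in $\C^n$}, Pacific J. Math. \textbf{228} (2006), 201--218.

\bibitem{h:univalence} R. Hern\'andez, \emph{Schwarzian derivatives and some criteria for univalence in $\C^n$}, Complex Var. Elliptic Equ. \textbf{52} (2007), 397--410.

\bibitem{h:survey} R. Hern\'andez, \emph{The Schwarzian derivative in several complex variables: univalence and geometry}, preprint, 2026, arXiv:2610.09133.

\bibitem{hille} E. Hille, \emph{Remarks on a paper by Zeev Nehari}, Bull. Amer. Math. Soc. \textbf{55} (1949), 552--553.

\bibitem{lt} E. Landau and O. Toeplitz, \emph{\"Uber die gr\"o{\ss}te Schwankung einer analytischen Funktion in einem Kreise}, Arch. Math. Phys. (3) \textbf{11} (1907), 302--307.

\bibitem{mp} R. Molzon and K. Pinney Mortensen, \emph{Univalence of holomorphic mappings}, Pacific J. Math. \textbf{180} (1997), 125--133.

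\bibitem{nehari:schlicht} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem{nehari:convex} Z. Nehari, \emph{A property of convex conformal maps}, J. Analyse Math. \textbf{30} (1976), 390--393.

\bibitem{oda} T. Oda, \emph{On Schwarzian derivatives in several variables} (in Japanese), RIMS K\^oky\^uroku \textbf{226} (1974), 82--85.

\bibitem{pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer-Verlag, Berlin, 1992.

\bibitem{rs} K. A. Roper and T. J. Suffridge, \emph{Convex mappings on the unit ball of $\C^n$}, J. Analyse Math. \textbf{65} (1995), 333--347.

\bibitem{uhlenbeck} K. K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic 3-manifolds}, Seminar on Minimal Submanifolds, Ann. of Math. Stud., vol. 103, Princeton Univ. Press, 1983, pp. 147--168.

\end{thebibliography}

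\end{document}
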